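\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Effective Stability of Higher Conormal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(L\) be a line bundle of degree \(d\) on a smooth complex projective curve of genus \(g \geq 2\), and let \(R^k(L)\) be the kernel of the evaluation of sections of \(L\) on \(k\)-jets. Ein and Niu showed that \(R^k(L)\) is semistable when \(d\) equals \(d_0 = (k^2+2k+2)g+k\). We prove that it is stable for all \(d > d_0\), except possibly when \(k^2+k \leq d-d_0 < 4g^2\). In particular, there are no exceptions if \(k \geq 2g\).
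\end{abstract}

\maketitle

\section{Introduction}

Let \(C\) be a smooth, connected, complex projective curve of genus \(g \geq 2\), let \(k \geq 1\) be an integer, and let \(L\) be a line bundle on \(C\) of degree \(d \geq 2g+k\). The sections of \(L\) generate the bundle \(P^k(L)\) of principal parts of order \(k\), so there is an exact sequence
\begin{equation}\label{eq-def}
0 \to R^k(L) \to H^0(L) \otimes \O_C \to P^k(L) \to 0.
\end{equation}
The kernel \(R^k(L)\) is the \defi{higher conormal bundle} of order \(k\). Its fiber at a point of \(C \subset \mathbb{P}H^0(L)^\vee\) consists of the linear forms vanishing on the osculating \(k\)-plane. For example, \(R^1(L)\) is the conormal bundle of \(C\) twisted by \(L\).

Write \(\mu(V) = \deg(V)/\rk(V)\) for the \defi{slope} of a vector bundle \(V\) on \(C\). One calls \(V\) \defi{stable} if all of its nonzero proper subbundles have smaller slope, and \defi{semistable} if none has larger slope. Ein and Lazarsfeld \cite{el92} conjectured that \(R^k(L)\) is semistable once \(d\) exceeds a bound depending only on \(g\) and \(k\), and Du and Sun \cite{ds26} recently proved this. Earlier, Ein and Niu \cite[Corollary 1.4]{en18} had established semistability in the single degree
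\[d_0 = (k^2+2k+2)g+k,\]
which lies far below the bound of Du and Sun. This leads to the following effective form of the conjecture, which \cite{ds26} settles in genus \(2\) and leaves open in all higher genera.

\begin{ques}\label{ques-main}
Is \(R^k(L)\) semistable for every curve \(C\) and every \(L\) of degree \(d \geq d_0\)?
\end{ques}

Our main theorem, proved in Sections~\ref{sec-approx}--\ref{sec-proof}, gives a positive answer outside an explicit window of degrees. Neither the curve nor the line bundle is assumed to be general.

\begin{thm}\label{thm-main}
Let \(C\) be a curve of genus \(g \geq 2\), let \(k \geq 1\), and let \(L\) be a line bundle on \(C\) of degree \(d > d_0\).
\begin{enumerate}
\item\label{main-low} If \(d < d_0 + k^2+k\), then \(R^k(L)\) is stable.
\item\label{main-high} If \(d \geq d_0 + 4g^2\), then \(R^k(L)\) is stable.
\end{enumerate}
\end{thm}

When \(k \geq 2g\), the two ranges overlap.

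\begin{cor}\label{cor-main}
If \(k \geq 2g\), then Question~\ref{ques-main} has a positive answer, and \(R^k(L)\) is stable whenever \(d > d_0\).
\end{cor}

\begin{rem}
Theorem~\ref{thm-main} falls short of a complete answer to Question~\ref{ques-main}. It does not cover the pairs \((k,d)\) with \(k < 2g\) and \(k^2+k \leq d - d_0 < 4g^2\). In genus \(g\) there are fewer than \(6g^3\) such pairs. Proposition~\ref{prop-criterion} settles some of them, and Example~\ref{ex-hyp} describes an obstacle to settling all of them by our method.
\end{rem}

\subsection*{Strategy} In \S\ref{sec-approx}, we use nef classes on \(C \times C\) to bound how unstable \(R^k(L)\) can be. In \S\ref{sec-descent}, we show that a subbundle violating stability in degree \(d\) produces one in degree \(d - g(k+1)^2\) for which the violation is larger by a definite amount. To see this, we twist the subbundle by a varying line bundle and take global sections. The result is a family of linear series on \(C\) parameterized by an open subset of the Jacobian. Translations of the Jacobian force their ramification divisors to move in a family of large degree, and this accounts for the gain. In \S\ref{sec-proof}, we lower the degree repeatedly until the violation exceeds the bound of \S\ref{sec-approx}.

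\subsection*{History and related work} Ein and Lazarsfeld \cite{el92} treat the case \(k = 0\), as well as all \(k\) on elliptic curves. The closest earlier work is that of Du and Sun. They prove stability for
\[d \geq d_0 + g^2(k+1)^4\]
in any genus \cite[Theorem A]{ds26}, for all \(d > d_0\) in genus \(2\) \cite[Theorem B]{ds26}, and whenever \(d - d_0\) is a positive multiple of \(g(k+1)^2\) \cite[Theorem C]{ds26}. Theorem~\ref{thm-main}\eqref{main-high} improves the first bound for all \(g \geq 2\) and \(k \geq 1\), and replaces its error term by one independent of \(k\). For \(k=1\), Liu \cite{liu26} shows that the normal bundle of a hyperelliptic curve embedded by a general complete linear series is semistable exactly when \(d \geq 4g+1\). See \cite{clv26} for a survey of the stability of normal bundles.

Several of our tools come from elsewhere. The symmetry \eqref{eq-sym} is used in \cite{en18} and \cite[\S 6]{ds26}. Studying families of linear series over the Jacobian by restricting them to translates of the curve goes back to Kempf \cite{kempf} and Ein--Lazarsfeld \cite{el92}. The nef classes in Lemma~\ref{lem-nef} are due to Vojta \cite{vojta}, and the relation between nef classes on \(C \times C\) and slopes of higher conormal bundles was developed by Fulger and Murayama \cite{fm22}.

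\section{Preliminaries}

This section fixes notation and records the facts we need about the bundles \(R^k(L)\) and the surface \(C \times C\). Throughout, \(K\) is the canonical bundle of \(C\), and
\[m = k+1, \qquad A = gm^2.\]
We write \((x,y)\) for a point of \(C \times C\), let \(p(x,y) = x\) and \(q(x,y) = y\) be the projections, and let \(\Delta\) be the diagonal.

\subsection{Higher conormal bundles} For any line bundle \(L\) on \(C\), set
\[R(L) = q_*\bigl(p^*L(-m\Delta)\bigr) \qquad \text{and} \qquad r(L) = \chi(L(-my)) = \deg L - g - k.\]
Thus \(R(L) = R^k(L)\) and \(\deg L - d_0 = r(L) - A\). We say that \(L\) is \defi{admissible} if \(r(L) \geq 1\) and \(H^1(L(-my)) = 0\) for all \(y \in C\).

Define the \defi{excess} of a vector bundle \(G\) on \(C\) by
\[e(G) = -\deg G - m \rk G.\]
The excess is additive in exact sequences. An iterated extension of line bundles of degree \(n\) is semistable, so any subsheaf \(G\) of such an extension satisfies
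\begin{equation}\label{eq-sub}
e(G) \geq -(m+n)\rk G.
\end{equation}

\begin{lem}\label{lem-basic}
If \(L\) is admissible, then \(R(L)\) has fiber \(H^0(L(-my))\) at \(y\), and
\[\rk R(L) = r(L), \qquad \det R(L) \simeq L^{-m} \otimes K^{-\binom{m}{2}}, \qquad e(R(L)) = A.\]
Every \(L\) with \(r(L) \geq g\) is admissible. For each \(r \geq 1\), a general \(L\) with \(r(L) = r\) is admissible.
\end{lem}

\begin{proof}
If \(L\) is admissible, then cohomology and base change identifies the fibers and shows that \eqref{eq-def} is exact. The bundle \(P^k(L)\) is filtered by the line bundles \(L \otimes K^i\) for \(0 \leq i < m\), which gives the determinant. Writing \(r = r(L)\), we obtain
\[-\deg R(L) = m(r+m+g-1) + m(m-1)(g-1) = mr + A.\]
If \(H^1(L(-my)) \neq 0\), then \(L \simeq K(my - D)\) for an effective divisor \(D\) of degree \(g-1-r\). This is impossible for \(r \geq g\), and for \(r \geq 1\) it confines \(L\) to a locus of dimension at most \(g-1\).
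\end{proof}

For line bundles \(L\) and \(U\), pushing forward along each of the two projections gives
\begin{equation}\label{eq-sym}
H^0(R(L) \otimes U) = H^0\bigl(C \times C,\, p^*L \otimes q^*U(-m\Delta)\bigr) = H^0(L \otimes R(U)).
\end{equation}

\subsection{Nef classes on the square of the curve} Let \(F_p\) and \(F_q\) be the numerical classes of \(\{x\} \times C\) and \(C \times \{y\}\). The class \(\Delta' = \Delta - F_p - F_q\) is orthogonal to both and has square \(-2g\). For real numbers \(\alpha\) and \(\beta\), put
\[\xi(\alpha, \beta) = \alpha F_p + \beta F_q - m\Delta'.\]
This class has degree \(\alpha\) on \(C \times \{y\}\) and degree \(\beta\) on \(\{x\} \times C\), and
\[\xi(\alpha, \beta) \cdot \xi(\alpha', \beta') = \alpha\beta' + \alpha'\beta - 2A.\]

\begin{lem}[Vojta]\label{lem-nef}
For every \(\beta > 0\), the class \(H_\beta = \xi\bigl(A/\beta + (g-1)\beta,\ \beta\bigr)\) is nef.
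\end{lem}

\begin{proof}
We include the short argument. The class \(H_\beta\) is positive on the fibers of \(p\) and \(q\). Let \(\Gamma\) be any other irreducible curve, and set \(i = \Gamma \cdot F_q \geq 1\) and \(j = \Gamma \cdot F_p \geq 1\). Adjunction, together with the Riemann--Hurwitz formula for the map from the normalization of \(\Gamma\) to the second factor, gives
\[\Gamma^2 + (2g-2)(i+j) \geq (2g-2)i.\]
The class \(\Gamma' = \Gamma - iF_p - jF_q\) therefore satisfies \(-(\Gamma')^2 = 2ij - \Gamma^2 \leq 2j(i+g-1)\). Both \(\Gamma'\) and \(\Delta'\) lie in the orthogonal complement of \(F_p\) and \(F_q\), which is negative definite by the Hodge index theorem. Hence
\[m\Delta' \cdot \Gamma = m \Delta' \cdot \Gamma' \leq 2\sqrt{Aj(i+g-1)} \leq \frac{Aj}{\beta} + \beta(i+g-1) \leq \Bigl(\frac{A}{\beta} + (g-1)\beta\Bigr) j + \beta i.\]
This says that \(H_\beta \cdot \Gamma \geq 0\).
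\end{proof}

\section{Approximate semistability}\label{sec-approx}

Let \(L\) be admissible with \(r(L) = r\). Semistability of \(R(L)\) means that \(A \rk S \leq r\, e(S)\) for all subsheaves \(S\), or equivalently that \(A \rk T \geq r\, e(T)\) for all quotient bundles \(T\). Here we prove these inequalities with \(r\) replaced by nearby numbers.

\begin{prop}\label{prop-approx}
Let \(L\) be admissible with \(r(L) = r\). Let \(b > 0\) be a real number, and set \(\delta = (g-1)(1+b)\).
\begin{enumerate}
\item\label{approx-sub} Every subsheaf \(S \subseteq R(L)\) satisfies \(A \rk S \leq \max(A/b,\ r+\delta) \cdot e(S)\).
\item\label{approx-quot} If \(r - \delta \geq A/b\), then every quotient bundle \(T\) of \(R(L)\) satisfies \(A \rk T \geq (r-\delta)\, e(T)\).
\end{enumerate}
\end{prop}

\begin{proof}
For \eqref{approx-sub}, put \(\beta = A/\max(A/b, r+\delta)\), so that \(\beta \leq b\) and \((r+\delta)\beta \leq A\). Suppose that some nonzero subsheaf \(S\) has \(\sigma = e(S)/\rk S < \beta\). Replacing \(S\) by its maximal destabilizing subbundle, we may assume that \(S\) is semistable. The inclusion of \(S\) corresponds to a nonzero map \(q^*S \to p^*L(-m\Delta)\). This map remains nonzero on a general member \(\Gamma\) of any very ample linear system. Moreover, \(q^*S|_\Gamma\) is semistable, since \(\Gamma\) is a smooth curve finite over \(C\). Comparing slopes gives
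\[\xi(r+g-1, \sigma) \cdot \Gamma \geq 0.\]
By continuity the same inequality holds with \(\Gamma\) replaced by the nef class \(H_\beta\). Consequently,
\[0 \leq (r+g-1)\beta + \sigma\Bigl(\frac{A}{\beta} + (g-1)\beta\Bigr) - 2A < \bigl(r + (g-1)(1+\beta)\bigr)\beta - A \leq 0,\]
a contradiction.

For \eqref{approx-quot}, put \(\beta = A/(r-\delta)\). Then \(\beta \leq b\), so
\[r-g+1 = A/\beta + (g-1)b \geq A/\beta + (g-1)\beta.\]
Suppose that some nonzero quotient bundle \(T\) has \(\sigma = e(T)/\rk T > \beta\). Passing to a further quotient, we may assume that \(T\) is stable. Consider the bundle
\[E = p^*(L \otimes K^{-1})(-m\Delta) \otimes q^*T^\vee.\]
The class \(c_1(E)/\rk E = \xi(r-g+1, \sigma)\) is the sum of \(H_\beta\), a nonnegative multiple of \(F_p\), and a positive multiple of \(F_q\). Since \(H_\beta\) is nef and \(H_\beta \cdot F_q > 0\), this class is ample by the Nakai--Moishezon criterion.

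By the Narasimhan--Seshadri theorem \cite{ns65}, the stable bundle \(T\) has a projectively flat Hermitian metric, and hence so does \(E\). After a conformal change of this metric, the curvature of \(E\) is a K\"ahler form times the identity. Thus \(E\) is Nakano positive, and the Nakano vanishing theorem gives \(H^1(K_{C \times C} \otimes E) = 0\). By the Leray spectral sequence, this group contains
\[H^1(R(L) \otimes K \otimes T^\vee) \simeq \Hom(R(L), T)^\vee \neq 0,\]
which is again a contradiction.
\end{proof}

\section{Lowering the degree}\label{sec-descent}

The goal of this section is Proposition~\ref{prop-descent}, which shows that a failure of stability becomes worse when \(r(L)\) is lowered by \(A\).

\subsection{Divisors moving with the Jacobian} By an \defi{Abel curve} in \(\Pic^\ell C\) we mean the image of a map \(y \mapsto U_0(y)\), where \(U_0 \in \Pic^{\ell-1} C\).

\begin{lem}\label{lem-moving}
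Let \(\cD\) be an effective divisor on \(C \times \Pic^\ell C\). Suppose that there are a line bundle \(M\) on \(C\) and an integer \(t\) such that \(\O(\cD)|_{C \times \{U\}} \simeq M \otimes U^{-t}\) for all \(U\). Let \(n\) be the degree of these restrictions, and let \(n'\) be the degree of \(\O(\cD)\) on an Abel curve in \(\{x\} \times \Pic^\ell C\). Then
\[n n' \geq g^2t^2.\]
\end{lem}

\begin{proof}
After translating and changing \(M\), we may assume that \(\ell = 0\). Let \(J = \Pic^0 C\), fix a point \(o \in C\), and let \(\iota(x) = \O_C(x-o)\) be the Abel map. Let \(\cP\) be the Poincar\'e bundle on \(C \times J\) that is trivial on \(\{o\} \times J\). By the seesaw principle,
\[\O(\cD) \simeq (M \boxtimes M') \otimes \cP^{-t}\]
for a line bundle \(M'\) on \(J\). We have \(\deg M = n\) and \(\deg \iota^*M' = n'\). Since \((\id \times \iota)^*\cP\) has class \(\Delta'\), the degree of \((\id, \iota)^*\cP\) is \(\Delta' \cdot \Delta = -2g\).

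Let \(\tau = i/j\) be a rational number with \(j > 0\). Pulling back the isogeny \([j] \colon J \to J\) along \([i] \circ \iota\) and choosing a component, we obtain a connected \'etale cover \(\pi \colon C' \to C\) and a map \(\gamma \colon C' \to J\) such that \([j] \circ \gamma = [i] \circ \iota \circ \pi\). The degree of \(\gamma^*M'\) is homogeneous of degree two in \(\gamma\), and the degree of \((\pi, \gamma)^*\cP\) is additive in \(\gamma\). Therefore
\[\deg\, (\pi, \gamma)^*\O(\cD) = \deg(\pi) \cdot (n + 2gt\tau + n'\tau^2).\]
The translates \((\pi, \gamma + u)\), for \(u \in J\), are algebraically equivalent and cover \(C \times J\). One of them is not contained in \(\cD\), so this degree is nonnegative. The polynomial \(n + 2gt\tau + n'\tau^2\) is thus nonnegative for all rational \(\tau\), and the inequality follows.
\end{proof}

\subsection{The descent step} For \(0 < \lambda < 1\), define
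\[\varphi(\lambda) = \frac{A\lambda(1-\lambda)}{1+(g-1)\lambda}.\]
We will use the two identities
\begin{equation}\label{eq-phi}
\frac{gA\lambda}{1+(g-1)\lambda} = \lambda A + (g-1)\varphi(\lambda) \qquad \text{and} \qquad \frac{\varphi(\lambda)}{\lambda} + g \cdot \frac{\varphi(\lambda)}{1-\lambda} = A.
\end{equation}

\begin{prop}\label{prop-descent}
Let \(L\) be a line bundle with \(r(L) > A\), and let \(0 < \lambda < 1\). Suppose that \(S \subset R(L)\) is a subsheaf with
\[e(S) \leq \lambda A \qquad \text{and} \qquad \rk S \geq \lambda r(L).\]
Then there are an admissible line bundle \(L'\) with \(r(L') = r(L) - A\) and a subsheaf \(S' \subset R(L')\) with
\[e(S') \leq \lambda A \qquad \text{and} \qquad \rk S' - \lambda r(L') \geq \rk S - \lambda r(L) + \varphi(\lambda).\]
\end{prop}

\begin{proof}
Put \(c = r(L) - A \geq 1\). The line bundle \(L\) is admissible by Lemma~\ref{lem-basic}.

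\smallskip
\emph{Step 1: A family of linear series.} A line bundle \(U \in P = \Pic^{g+m} C\) has \(r(U) = 1\). Let \(P^\circ \subset P\) be the dense open set on which \(U\) is admissible and \(h^0(S \otimes U)\) takes its minimal value \(v\). By the Riemann--Roch formula,
\begin{equation}\label{eq-v}
v \geq \chi(S \otimes U) = \rk S - e(S) \geq \rk S - \lambda A \geq \lambda c > 0.
\end{equation}
For \(U \in P^\circ\), Lemma~\ref{lem-basic} shows that \(R(U) \simeq U^{-m} \otimes K^{-\binom{m}{2}}\) is a line bundle of degree \(-m-A\). By \eqref{eq-sym}, we may view
\[V_U = H^0(S \otimes U) \subseteq H^0(L \otimes R(U))\]
as a \(v\)-dimensional space of sections of a line bundle of degree \(c+g-1\). In characteristic zero its Wronskian is nonzero. Its ramification divisor \(D_U\) belongs to \(|(L \otimes R(U))^{v} \otimes K^{\binom{v}{2}}|\), and so has degree
\[n = v(c+g-1) + v(v-1)(g-1) = v\bigl(c + (g-1)v\bigr).\]

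The spaces \(V_U\) form a vector bundle on \(P^\circ\), so the \(D_U\) are the fibers of a relative effective divisor on \(C \times P^\circ\). Let \(\cD\) be its closure in \(C \times P\). For a fixed line bundle \(M\), we have \(\O(\cD)|_{C \times \{U\}} \simeq M \otimes U^{-mv}\) for \(U \in P^\circ\), and hence for all \(U \in P\). By Lemma~\ref{lem-moving}, the degree \(n'\) of \(\O(\cD)\) on an Abel curve satisfies
\begin{equation}\label{eq-nprime}
n' \geq \frac{g^2m^2v^2}{n} = \frac{gAv}{c+(g-1)v} \geq \frac{gA\lambda}{1+(g-1)\lambda} = \lambda A + (g-1)\varphi(\lambda).
\end{equation}
The second inequality holds because \(v \geq \lambda c\). Every component of \(\cD\) dominates \(P\), so the closed set
\[Z = \{U \in P : C \times \{U\} \subset \cD\}\]
has codimension at least two.

\smallskip
\emph{Step 2: The line bundle \(L'\) and the subsheaf \(S'\).} Fix a general \(U_0 \in \Pic^{g+m-1} C\). Then the Abel curve \(y \mapsto U_0(y)\) meets \(P^\circ\) and avoids \(Z\). In addition, \(H^0(U_0(-mx)) = 0\) for general \(x\), since \(U_0(-mx)\) has degree \(g-1\).

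Let \(y\) be a point such that \(U = U_0(y)\) lies in \(P^\circ\). Restricting \(q^*U(-m\Delta)\) to \(C \times \{y\}\) and pushing forward by \(p\) yields an exact sequence
\[0 \to R(U) \to \O_C(-my) \to R^1p_*\bigl(q^*U_0(-m\Delta)\bigr) \to 0.\]
The last term does not depend on \(y\). The first map therefore identifies \(R(U)\) with \(\O_C(-my-B)\), where \(B\) is an effective divisor of degree \(A\) that does not depend on \(y\). Note that \(\O_C(B) \simeq U_0^m \otimes K^{\binom{m}{2}}\). Hence
\[L' = L(-B)\]
is a general line bundle with \(r(L') = c\), and is admissible by Lemma~\ref{lem-basic}. Under \eqref{eq-sym}, evaluating a section of \(R(L) \otimes U\) at \(y\) amounts to restricting to \(C \times \{y\}\). So this evaluation map is the composition
\begin{equation}\label{eq-eval}
H^0(L \otimes R(U)) \xrightarrow{\ \sim\ } H^0(L'(-my)) \subset H^0(L(-my)) = R(L)|_y,
\end{equation}
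in which the first map comes from an isomorphism of line bundles.

Define \(S' = S \cap R(L') \subset R(L)\). The quotient \(R(L)/R(L')\) embeds in
\[q_*\bigl(p^*L(-m\Delta)|_{B \times C}\bigr),\]
which is an iterated extension of line bundles \(\O_C(-mx)\) with \(x \in B\). It follows that \(S/S'\) is locally free, and \eqref{eq-sub} gives \(e(S/S') \geq 0\). Thus
\begin{equation}\label{eq-eS}
e(S') \leq e(S) \leq \lambda A.
\end{equation}

\smallskip
\emph{Step 3: A subbundle of \(S'\) of large excess.} Let \(Q = K \otimes U_0^{-1}\), a line bundle of degree \(g-1-m\). Let \(G\) be the kernel of the canonical map
\[S \to \Hom(S, Q)^\vee \otimes Q \simeq H^1(S \otimes U_0) \otimes Q.\]
By Serre duality, the fiber of this map at \(y\) is, up to a scalar, the coboundary of the sequence
\[0 \to S \otimes U_0 \to S \otimes U_0(y) \to S|_y \to 0.\]
For general \(y\), the fiber \(G|_y\) is therefore the image of \(V_{U_0(y)}\) under evaluation at \(y\). By \eqref{eq-eval}, this image is a \(v\)-dimensional subspace of \(H^0(L'(-my))\) with ramification divisor \(D_{U_0(y)}\). In particular, \(G\) has rank \(v\). Moreover \(G \subseteq S'\), since this holds generically and \(S/S'\) is locally free.

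We claim that \(e(G) \geq n'\). Set \(\cL = p^*L'(-m\Delta)\). The Wronskian of \(G \subset q_*\cL\) along the fibers of \(q\) is a nonzero section of
\[\cL^{v} \otimes p^*K^{\binom{v}{2}} \otimes q^*(\det G)^{-1}.\]
Its divisor \(W\) satisfies \(W \cdot F_p = -mv - \deg G = e(G)\). On the other hand, let \(W'\) be the pullback of \(\cD\) under \((x,y) \mapsto (x, U_0(y))\). Because the Abel curve avoids \(Z\), this is an effective divisor containing no fiber of \(q\), and \(W' \cdot F_p = n'\). Both \(W\) and \(W'\) restrict to \(D_{U_0(y)}\) on a general fiber \(C \times \{y\}\). So \(W - W'\) is a sum of fibers of \(q\) with nonnegative coefficients, which proves the claim.

\smallskip
\emph{Step 4: The rank of \(S'\).} Let \(h = \rk S' - v\) be the rank of \(S'/G\). By the definition of \(G\), this quotient embeds in a direct sum of copies of \(Q\). Hence \(e(S'/G) \geq -(g-1)h\) by \eqref{eq-sub}. Combining this with Step 3, \eqref{eq-nprime} and \eqref{eq-eS}, we find
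\[\lambda A + (g-1)\varphi(\lambda) \leq e(G) = e(S') - e(S'/G) \leq \lambda A + (g-1)h.\]
Since \(g \geq 2\), we conclude that \(h \geq \varphi(\lambda)\). By \eqref{eq-v},
\[\rk S' = v + h \geq \rk S - \lambda A + \varphi(\lambda),\]
and subtracting \(\lambda r(L')\) from both sides completes the proof.
\end{proof}

\section{Stability}\label{sec-proof}

We now combine the previous two sections into a numerical criterion and deduce Theorem~\ref{thm-main}.

\subsection{A numerical criterion}

\begin{prop}\label{prop-criterion}
Let \(L\) be a line bundle with \(r(L) = NA + c\), where \(N\) and \(c\) are positive integers. Then \(R(L)\) is stable if either of the following conditions holds.
\begin{enumerate}
\item\label{crit-low} \(c < Nm^2 - m\).
\item\label{crit-high} There is a real number \(b > 0\) such that
\[c \geq \frac{A}{b} + (g-1)(1+b) \qquad \text{and} \qquad NA > (g^2-1)(1+b).\]
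\end{enumerate}
\end{prop}

\begin{proof}
Suppose that \(R(L)\) has a nonzero proper subbundle \(S\) with \(\mu(S) \geq \mu(R(L))\). Put \(\lambda = \rk S/r(L)\). Then \(0 < \lambda < 1\) and \(e(S) \leq \lambda A\). Applying Proposition~\ref{prop-descent} \(N\) times with this value of \(\lambda\), we obtain an admissible \(L_N\) with \(r(L_N) = c\) and a subsheaf \(S_N \subset R(L_N)\) such that
\[e(S_N) \leq \lambda A \qquad \text{and} \qquad \varepsilon := \rk S_N - \lambda c \geq N\varphi(\lambda).\]
Saturating does not increase the excess, so we may assume that \(T = R(L_N)/S_N\) is a vector bundle. It satisfies
\[\rk T = (1-\lambda)c - \varepsilon \qquad \text{and} \qquad e(T) \geq (1-\lambda)A.\]
The second identity in \eqref{eq-phi} gives
\begin{equation}\label{eq-key}
NA \leq \frac{\varepsilon}{\lambda} + g \cdot \frac{\varepsilon}{1-\lambda}.
\end{equation}

Assume \eqref{crit-low}. Proposition~\ref{prop-approx}\eqref{approx-sub} with \(b = m\) shows that
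\[\frac{\varepsilon}{\lambda} \leq \max\bigl(gm - c,\ (g-1)(m+1)\bigr) < g(m+1).\]
Since \(\rk T \geq 0\), we also have \(\varepsilon/(1-\lambda) \leq c\). Then \eqref{eq-key} gives \(Nm^2 < m+1+c\), that is, \(c \geq Nm^2-m\). This contradicts \eqref{crit-low}.

Now assume \eqref{crit-high}, and put \(\delta = (g-1)(1+b)\). As \(c - \delta \geq A/b\), the two parts of Proposition~\ref{prop-approx} give \(\rk S_N \leq \lambda(c+\delta)\) and \(\rk T \geq (1-\lambda)(c-\delta)\). Equivalently, \(\varepsilon/\lambda \leq \delta\) and \(\varepsilon/(1-\lambda) \leq \delta\). Then \eqref{eq-key} gives \(NA \leq (g+1)\delta = (g^2-1)(1+b)\), which contradicts \eqref{crit-high}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}} Put \(u = d - d_0 = r(L) - A \geq 1\). Since \(k^2+k = m^2-m\), part \eqref{main-low} is Proposition~\ref{prop-criterion}\eqref{crit-low} with \(N = 1\).

For part \eqref{main-high}, we have \(u \geq 4g^2\), and by part \eqref{main-low} we may also assume that \(u \geq m^2-m\). We verify Proposition~\ref{prop-criterion}\eqref{crit-high} in three cases.

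\smallskip
\emph{Case 1: \(m \geq g+1\).} Take \(N = 1\) and \(b = m\), so that \(c = u\). Since \(g(m+1) \leq m^2-1\), we have \((g^2-1)(1+b) < A\). Furthermore,
\[\frac{A}{b} + (g-1)(1+b) = (2g-1)m + g-1 < 2gm.\]
If \(m \leq 2g\), then \(2gm \leq 4g^2 \leq u\). If \(m > 2g\), then \(2gm \leq m^2-m \leq u\).

\smallskip
\emph{Case 2: \(m \leq g\) and \(m^2 \geq 2g\).} Take \(N = 1\) and \(b = m^2/g - 1\), so that again \(c = u\). Then \((g^2-1)(1+b) < gm^2 = A\). Since \(b \geq m^2/(2g)\), we have
\[\frac{A}{b} + (g-1)(1+b) \leq 2g^2 + m^2 \leq 3g^2 \leq u.\]

\smallskip
\emph{Case 3: \(m^2 < 2g\).} Take \(b = 1\), and let \(N\) be the least integer with \(NA \geq 2g^2\). Then \(NA > (g^2-1)(1+b)\). Both \(A\) and \((N-1)A\) are multiples of \(g\) that are less than \(2g^2\), so \(NA \leq 4g^2-2g\). Consequently,
\[c = u + A - NA \geq A + 2g > \frac{A}{b} + (g-1)(1+b).\]

In each case \(R^k(L)\) is stable. \qed

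\begin{proof}[Proof of Corollary~\ref{cor-main}]
If \(k \geq 2g\), then \(k^2+k > 4g^2\), so Theorem~\ref{thm-main} covers every \(d > d_0\). Semistability for \(d = d_0\) is \cite[Corollary 1.4]{en18}.
\end{proof}

\subsection{The remaining degrees} When \(r(L)\) is close to \(A\), a single application of Proposition~\ref{prop-descent} leads to a bundle of small rank. Such a bundle can be far from semistable, even though the line bundle \(L'\) is general.

\begin{example}\label{ex-hyp}
Let \(C\) be hyperelliptic, and let \(L'\) be general with \(r(L') = gm\). The graph of the hyperelliptic involution meets \(\Delta\) in \(2g+2\) points. Restriction to this graph gives a nonzero map from \(R(L')\) to a line bundle of degree \(\deg L' - m(2g+2)\), whose excess is \(gm-g+1\). On the other hand, \(e(R(L'))/\rk R(L') = m\). Hence \(R(L')\) is unstable, and has a quotient whose slope is smaller than its own by at least \((g-1)(m-1)\).
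\end{example}

\end{document}
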